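\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{notation}{Notation}

\newcommand{\Case}[1]{\medskip\noindent\emph{Case #1:}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\arc}[1]{\mathtt{#1}}
\newcommand{\rel}{\rightsquigarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}

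\title[Maximal rigid objects in negative CY categories]
{Connected maximal rigid objects in negative Calabi-Yau categories of type $A$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coelho Sim\~oes and Parsons classified the connected maximal $m$-rigid objects of the orbit category $\Db(\kk A_n)/\tau\Sigma^{m+1}$ by tilings of a polygon, and determined their endomorphism algebras. We give a short proof of both results, starting from the morphisms in $\Db(\kk A_n)$. The idea is to treat a short diagonal as a thickened vertex. Rigidity then becomes a spacing condition on the boundary of the polygon, and maximality amounts to three numerical bounds.
\end{abstract}

\maketitle

\section*{Introduction}

In the cluster categories of \cite{BMRRT,CCS}, the maximal rigid objects of type $A$ are the triangulations of a polygon. Higher cluster categories have a similar model \cite{BM}. Their counterparts of negative Calabi-Yau dimension are the orbit categories $\sB_m(A_n)=\Db(\kk A_n)/\tau\Sigma^{m+1}$, for $m\geq1$. Coelho Sim\~oes classified the maximal rigid objects of $\sB_1(A_n)$ in \cite{CS11}, and found a polygon model for every $m$ in \cite{CS13}.

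Using this model, Coelho Sim\~oes and Parsons \cite{CP} proved two theorems. The first \cite[Theorem 2.10]{CP} identifies the connected maximal $m$-rigid objects with the tilings built from five families of tiles, subject to three further conditions. The second \cite[Theorem 3.8]{CP} characterises their endomorphism algebras by six conditions on a gentle quiver. Their proof, which is the only one we know of for general $m$, starts from a four-part description of the Ext-hammocks. It draws consequences of maximality separately for cycles, open tiles and isolated vertices, and obtains the converse by inspecting the resulting tiles.

In this article we reprove both theorems, for all $m$ and $n$, as Theorems~\ref{thm:class} and~\ref{thm:end}. To each diagonal we attach its \emph{feet}: the two endpoints if it is long, and the whole boundary interval beneath it if it is short. A set of diagonals is $m$-rigid exactly when its long diagonals do not cross and any two feet are nested or more than $m$ apart (Proposition~\ref{prop:rigid}). A connected $m$-rigid set can therefore be enlarged in only three ways: by placing a foot in an empty stretch of boundary, by thickening a one-point foot, or by joining two one-point feet. Each is possible precisely when one numerical bound fails (Proposition~\ref{prop:max}). This gives necessity and sufficiency together. The list of tiles plays no part in the argument, and is read off at the end from a congruence. Two conditions of the first theorem, and three of the second, turn out to be cases of a single inequality.

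No result of \cite{CP} is assumed, but we keep its terminology, and the test diagonals in the proof of Proposition~\ref{prop:max} already occur there. For $m=1$, the separate treatment of loops in \cite{CS11} is a precursor of our treatment of short diagonals. The gluing in Proposition~\ref{prop:gentle} is the tiling algorithm of \cite{CP} carried out in one step; see \cite{BCS,OPS} for arbitrary gentle algebras. The reading of threads as fans and tiles comes from \cite{DRS,CP}. The statements in \cite{CP} leave some conventions implicit. We write these into ours, and point them out before Theorem~\ref{thm:class} and in Remark~\ref{rem:reading}.

\section{Background}

Fix an algebraically closed field $\kk$ and integers $m\geq1$, $n\geq2$, and put $N=(m+1)(n+1)-2$. The symbol $\equiv$ always denotes congruence of integers modulo $m+1$. Paths and morphisms are composed from left to right.

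A basic object $T$ of $\sB_m(A_n)$ is \emph{$m$-rigid} if $\Ext^k(T,T)=0$ for $1\leq k\leq m$. It is \emph{maximal} if it is not a proper summand of another such object. Nothing is lost by excluding $n=1$, where $\Sigma^m$ fixes every object and only $0$ is $m$-rigid.

\subsection{The polygon model}

Our only input is the standard description of $\Db(\kk A_n)$ by the mesh category of $\mathbb{Z}A_n$ \cite[I.5]{Happel}. The indecomposable objects are $M(i,j)$, for integers $i<j<i+n+1$, and
\[
\tau M(i,j)=M(i-1,j-1),\qquad \Sigma M(i,j)=M(j,i+n+1).
\]
The space $\Hom(M(i,j),M(i',j'))$ is one-dimensional if $i\leq i'<j\leq j'<i+n+1$, and zero otherwise. A composite $X\to Y\to Z$ of nonzero maps between indecomposables is nonzero whenever $\Hom(X,Z)\neq0$.

Let $\mcP_{n,m}$ be a disc with $N$ boundary vertices, labelled clockwise by $\mathbb{Z}/N$. A \emph{diagonal} of $\mcP_{n,m}$ is a chord cutting the boundary into two arcs of length $\equiv-1$; these are the $(m+1)$-diagonals of \cite{CS13,CP}. As $N\equiv-2$, it is enough to check one arc. The diagonals $\{x,x+m\}$ are \emph{short}. All others are \emph{long}, and both their arcs have length at least $2m+1$.

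Send $M(i,j)$ to $\{(m+1)i,(m+1)j-1\}$. Then $\Sigma$ becomes rotation by $1$ and $\tau$ becomes rotation by $-(m+1)$, so this map is onto the diagonals and is constant on $\tau\Sigma^{m+1}$-orbits. There are $nN/2$ diagonals. There are also $(m+1)\binom{n+1}{2}-n=nN/2$ orbits, represented by the shifts $\Sigma^0,\dots,\Sigma^m$ of the indecomposable modules, omitting $\Sigma^m$ of the injectives. We thus recover the bijection of \cite{CS13} between indecomposable objects $a$ of $\sB_m(A_n)$ and diagonals $\arc a$. A basic object $T$ corresponds to a set of diagonals $\sT$.

\subsection{Morphisms and extensions}

\begin{notation}
A \emph{lift} of a diagonal is a pair of integers $(x,y)$ representing its endpoints, with $x<y<x+N$. Thus $y-x\equiv-1$ and $m\leq y-x\leq N-m$. For two lifts, we write $(x,y)\rel(u,v)$ if
\[
x\leq u<y\leq v<x+N\quad\text{and}\quad u\equiv x.
\]
Note that $u-x\equiv v-y$ for any two lifts.
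\end{notation}

\begin{lemma}\label{lem:hom}
Let $(x,y)$ be a lift of $\arc a$. Then $\Hom(a,b)$ is one-dimensional if $(x,y)\rel(u,v)$ for a lift $(u,v)$ of $\arc b$, and zero otherwise. Nonzero maps corresponding to $(x,y)\rel(u,v)\rel(u',v')$ have nonzero composite if and only if $(x,y)\rel(u',v')$.
\end{lemma}

\begin{proof}
After applying $\Sigma^{-x}$ we have $x=0$. All the lifts concerned are then of the form $((m+1)i,(m+1)j-1)$, and $\rel$ is the condition for a nonzero map between the corresponding objects $M(i,j)$. The Hom-space in $\sB_m(A_n)$ is the direct sum of those in $\Db(\kk A_n)$ over the orbit $b$, with the induced composition. At most one lift of $\arc b$ lies in $[0,N)$, so at most one summand is nonzero.
\end{proof}

\begin{lemma}\label{lem:ext}
We have $\Ext^k(a,b)\neq0$ for some $1\leq k\leq m$ if and only if $\arc a$ and $\arc b$ have lifts $(x,y)$ and $(u,v)$ such that
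\begin{equation}\label{E}
x-m\leq u<y-m\leq v<x+N-m\quad\text{and}\quad u\not\equiv x. \tag{E}
\end{equation}
Either one of the two lifts may be prescribed.
\end{lemma}

\begin{proof}
The relation $(x,y)\rel(u+k,v+k)$ says that $u+k\in\{x,\dots,y-m\}$ and $v+k\in\{y,\dots,x+N-m\}$, where both progressions have step $m+1$. Letting $k$ run from $1$ to $m$ gives \eqref{E}. The last assertion holds because \eqref{E} is invariant under $(x,y,u,v)\mapsto(y,x+N,v,u+N)$.
\end{proof}

\section{Connected maximal $m$-rigid objects}

We first describe rigidity, then maximality, and finally translate the answer into a list of tiles.

\begin{definition}
A long diagonal $\{x,y\}$ has two \emph{feet}, $\{x\}$ and $\{y\}$. A short diagonal $\{x,x+m\}$ has one foot, the interval $[x,x+m]$. Two feet are \emph{nested} if one contains the other (equality allowed), and \emph{far apart} if their distance along the boundary exceeds $m$.
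\end{definition}

\begin{proposition}\label{prop:rigid}
A set of diagonals is $m$-rigid if and only if no two of its long diagonals cross, and any two of its feet are nested or far apart.
\end{proposition}

\begin{proof}
It suffices to consider two diagonals, possibly equal.

\Case{one of them is short} If $y=x+m$, then \eqref{E} reduces to $x-m\leq u<x$. If $v=u+m$, it reduces to $v<y\leq v+m$. So a short diagonal with foot $I$ has an extension with a diagonal $\arc c$, in one direction or the other, exactly when an endpoint of $\arc c$ is at distance between $1$ and $m$ from $I$. For long $\arc c$ this is the assertion. For short $\arc c$ it means that the foot of $\arc c$ is $I+j$ with $1\leq|j|\leq2m$, that is, neither equal to $I$ nor far from it.

\Case{both are long} Suppose that \eqref{E} holds and that distinct endpoints are far apart. Since $u\neq x$ and $v\neq y$, we get $x<u<y<v<x+N$, which is a crossing.

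Conversely, suppose that the diagonals cross, with $x<u<y<v<x+N$. Of the four resulting boundary arcs, any two adjacent ones have total length $\equiv-1$ and at least $2m+1$. Relabel cyclically, exchanging the diagonals if necessary, so that $[x,u]$ is an arc of length at most $m$ if there is one, and an arc of length $\not\equiv0$ otherwise. Then $u\not\equiv x$, and the two arcs adjacent to $[x,u]$ are longer than $m$. This is \eqref{E}. Finally, suppose that the diagonals do not cross, but have distinct endpoints which are not far apart, say $x-m\leq u<x$. Then $v>x$, hence $v\geq y$, and \eqref{E} holds again.
\end{proof}

We regard a nonempty set $\sT$ of diagonals as a graph on the vertices of $\mcP_{n,m}$. It is \emph{connected} if it is so after the isolated vertices are discarded.

\begin{definitions}
A \emph{tiling} is a nonempty set of noncrossing diagonals, and its \emph{tiles} are the regions into which it cuts the disc. The diagonals bounding a tile are its \emph{sides}. An \emph{open boundary} is a boundary arc between consecutive non-isolated vertices. A tile is \emph{open} if it has an open boundary, and \emph{closed} otherwise. The sides adjacent to an open boundary of the tile are its \emph{outer} sides.
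\end{definitions}

A tiling is connected if and only if every tile has at most one open boundary. Indeed, a curve across a tile between two open boundaries separates the graph, whereas the ends of a tile's only open boundary are linked by its sides. In the connected case a tile has \emph{type} $(\ell,b)$ if it has $\ell$ sides and an open boundary of length $b$, where $b=0$ for a closed tile. Each side cuts off an arc of length $\equiv-1$. Hence $b-\ell\equiv N$, that is,
\begin{equation}\label{C}
b\equiv\ell-2. \tag{C}
\end{equation}
For the same reason, the two ends of a path of $r$ consecutive sides are the endpoints of a diagonal if and only if $r\equiv1$.

An endpoint of a long diagonal of $\sT$ will be called an \emph{anchor}. An anchor is \emph{bare} if it does not lie in the foot of a short diagonal of $\sT$.

\begin{lemma}\label{lem:conn}
A connected set $\sT$ is $m$-rigid if and only if it is a tiling in which:
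\begin{enumerate}
\item[(R1)] each short diagonal has an endpoint of valency one;
\item[(R2)] no two short diagonals share an endpoint;
\item[(R3)] each open boundary which is not a foot has length at least $m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides hold for a single short diagonal, so we exclude this case. Let $\sT$ be $m$-rigid. By Proposition~\ref{prop:rigid}, the bare anchors and the feet of the short diagonals are pairwise far apart, and each foot contains at most one anchor. By connectedness, one endpoint of each short diagonal is an anchor. Its other endpoint therefore has valency one, and the vertices in between are isolated, so nothing crosses it. Thus $\sT$ is a tiling satisfying (R1)--(R3).

Conversely, in a tiling the interior vertices of a foot are isolated. The bare anchors and the feet of the short diagonals are then pairwise disjoint by (R2), and far apart by (R3). Each contains at most one anchor by (R1), so Proposition~\ref{prop:rigid} applies.
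\end{proof}

We call the open boundaries in (R3) \emph{gaps}. A gap of length $m+1+e$ has \emph{slack} $e$. There is a gap on each side of a bare anchor.

\begin{proposition}\label{prop:max}
A connected $m$-rigid set $\sT$ is maximal if and only if:
\begin{enumerate}
\item[(M1)] every gap has slack at most $m$;
\item[(M2)] the slacks $e,e'$ on the two sides of any bare anchor satisfy $e+e'<m$;
\item[(M3)] closed tiles have $m+3$ sides, and open tiles have at most $m+1$ long sides.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\sT$ consists of one short diagonal, say $\{0,m\}$. The conditions then say that $n=2$. If $n=2$, all diagonals are short and no two feet are far apart, so $\sT$ is maximal. If $n>2$, we can add $\{0,2m+1\}$.

In all other cases every foot of $\sT$ contains an anchor. Suppose that $\arc a\notin\sT$ can be added to $\sT$, preserving $m$-rigidity. By Proposition~\ref{prop:rigid}, a foot of $\arc a$ is either far from all feet of $\sT$ or nested with one of them. In the latter case it is within distance $m$ of an anchor, and so contains that anchor. This leaves three kinds of $\arc a$. We show that a diagonal of the $i$th kind can be added if and only if (M$i$) fails.

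\Case{$\arc a$ has a foot far from all feet of $\sT$} Such a foot lies in a gap of length at least $2m+2$, so (M1) fails. Conversely, let such a gap run clockwise from $p$, and let $\{w,p\}$ be the side of its tile at $p$. Then $w$ is an anchor, because if this side is short then $p$ has valency one. The vertex $p+m+1$ is far from all feet of $\sT$. So $\{w,p+m+1\}$ is a long diagonal inside the tile, and it can be added.

\Case{$\arc a$ is short and its foot contains an anchor $v$} The anchor must be bare, since the feet of distinct short diagonals are never nested. Let $e$ and $e'$ be the slacks before and after a bare anchor $v$. For $0\leq i\leq m$, the short diagonal with foot $[v-i,v-i+m]$ can be added if and only if $i\leq e$ and $m-i\leq e'$. Such an $i$ exists if and only if $e+e'\geq m$.

\Case{$\arc a$ is long and joins two anchors} Any diagonal between two anchors is long and creates no new feet. So it can be added if and only if it runs through the interior of a tile. By (R1), the sides of this tile which lie between two anchors are long. We are thus asking for a path of $r$ consecutive long sides, with $r\equiv1$, whose ends are not already joined. In an open tile the long sides are consecutive, so there is such a path if and only if there are at least $m+2$ of them. By \eqref{C}, a closed tile has either $m+3$ sides, in which case there is no such path, or at least $2m+4$, in which case $r=m+2$ will do.
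\end{proof}

We can now deduce \cite[Theorem 2.10]{CP}. The requirement that only outer sides may be short is recorded there ahead of the list of tiles \cite[Lemma 2.5 and Remark 2.6]{CP}; we make it part of the statement.

\begin{theorem}[Coelho Sim\~oes--Parsons]\label{thm:class}
The map $T\mapsto\sT$ is a bijection from the connected maximal $m$-rigid objects of $\sB_m(A_n)$ to the tilings of $\mcP_{n,m}$ with the following properties. In each tile only outer sides may be short, and the type of the tile is one of:
\begin{center}
\begin{tabular}{ll}
$(\mcT_k)$ & $(k,m+k-1)$, for $1\leq k\leq m+1$;\\
$(\mcT_{m+2})$ & $(m+2,2m+1)$, with at least one short outer side;\\
$(\mcT_{m+3})$ & $(m+3,m+1)$, with two short outer sides;\\
$(\mcT'_1)$ & $(1,2m+1)$;\\
$(\mcT'_{m+3})$ & $(m+3,0)$.
\end{tabular}
\end{center}
In addition:
\begin{enumerate}
\item[(1)] whenever $[p,q]$ is an open boundary of length $2m+1$, the tiling contains $\{p-m,p\}$ and $\{q,q+m\}$;
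\item[(2)] no two short diagonals share an endpoint;
\item[(3)] no vertex is immediately preceded by $r$ isolated vertices and immediately followed by $r'$ isolated vertices, where $r,r'\geq m+1$ and $r+1+r'\geq3m+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We match these properties with Lemma~\ref{lem:conn} and Proposition~\ref{prop:max}. Condition (R1) says that short sides are outer, and (R2) is (2). The tiles whose open boundary is a foot are those of type $(\mcT_1)$. For any other open tile, (R3) and (M1) say that $m+1\leq b\leq2m+1$, so that $\ell$ determines $b$ by \eqref{C}. Since at most two sides are short, imposing (M3) gives exactly the list.

It remains to compare (M2) with (1) and (3). Two slacks in $[0,m]$ have sum at least $m$ if and only if one of them equals $m$, or both are positive with sum at least $m$. Condition (1) says that the first alternative occurs at no bare anchor. A gap of slack $e$ contains $m+e\leq2m$ isolated vertices, and the foot of a short diagonal contains $m-1$. So a vertex as in (3) is a bare anchor, and (3) says that the second alternative does not occur.
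\end{proof}

\section{The endomorphism algebras}

We now compute $\End(T)$, and express the conditions of the previous section in terms of its quiver. In the next definition, and in Subsection~\ref{sub:gentle}, the disc may have any finite set of boundary vertices, and any chord between them counts as a diagonal.

\begin{definition}
Let $\sT$ be a set of diagonals. The \emph{fan} at a non-isolated vertex $x$ consists of the diagonals of $\sT$ incident with $x$, in the order in which their other endpoints are met going clockwise from $x$. The quiver $Q_\sT$ has vertex set $\sT$, and an arrow from each member of a fan to the next. The algebra $A_\sT$ is the quotient of $\kk Q_\sT$ by all products of two arrows from different fans.
\end{definition}

If $\sT$ is a tiling, the arrows run anticlockwise between consecutive sides of a tile, and the relations are the products of two arrows in the same tile. So $A_\sT$ is then the \emph{tiling algebra} of \cite{CP}.

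\begin{proposition}\label{prop:end}
If $T$ is a nonzero $m$-rigid object of $\sB_m(A_n)$, then $\End(T)\cong A_\sT$. In particular, $\End(T)$ is connected if and only if $\sT$ is.
\end{proposition}

\begin{proof}
Let $(x,y)\rel(u,v)$ be lifts of members of $\sT$. If $u>x$ and $v>y$, then both differences are at least $m+1$, so the two diagonals are long and cross. This contradicts Proposition~\ref{prop:rigid}, and hence $u=x$ or $v=y$. By Lemma~\ref{lem:hom}, $\End(T)$ therefore has a basis consisting of the identities of the summands and one map $a\to b$ whenever $\arc a$ precedes $\arc b$ in a fan.

Composites within a fan are nonzero, as $(x,y)\rel(x,v)$ whenever $y\leq v$. A composite which changes fans has the form $(x,y)\rel(x,v)\rel(u,v)$ with $u>x$ and $v>y$, so it vanishes by the first paragraph. Sending each arrow of $Q_\sT$ to any nonzero map thus defines a homomorphism $A_\sT\to\End(T)$, and it takes the basis of nonzero paths to a basis.
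\end{proof}

\subsection{From gentle algebras to tilings}\label{sub:gentle}

All quivers below are finite and connected, without loops or $2$-cycles. An algebra $\sG=\kk Q/I$ is \emph{gentle} if $I$ is generated by paths of length two, each vertex has at most two incoming and at most two outgoing arrows, and each arrow $\alpha$ has at most one successor $\beta$ with $\alpha\beta\in I$ and at most one with $\alpha\beta\notin I$, and likewise for predecessors. A \emph{cycle} means a simple cycle of the underlying graph. An oriented cycle is \emph{relation-full} if the product of any two consecutive arrows on it lies in $I$. A \emph{leaf} is a vertex of $Q$ of valency one. We write $s(p)$ and $t(p)$ for the source and target of a path $p$.

\begin{definition}[see \cite{AG}]
A path without repeated arrows is \emph{permitted} if no product of two consecutive arrows lies in $I$, and \emph{forbidden} if every such product does. The maximal such paths of positive length are the non-trivial permitted and forbidden \emph{threads}. A forbidden thread is \emph{closed} if it is a relation-full cycle, taken up to rotation, and \emph{open} otherwise. By gentleness, the non-trivial threads of either kind visit a given vertex at most twice in all. A vertex visited only once counts as a \emph{trivial} thread of that kind.
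\end{definition}

For a connected tiling with at least two diagonals, the permitted threads of $A_\sT$ are its fans and the forbidden threads are its tiles. An open tile with $\ell$ sides gives a thread of length $\ell-1$.

\begin{proposition}\label{prop:gentle}
The algebras of connected tilings are exactly the gentle algebras whose cycles are all oriented and relation-full. The cycles correspond to the closed tiles.
\end{proposition}

\begin{proof}
A diagonal of a tiling lies in two fans and two tiles, and each pair of a fan and a tile supplies it with at most one arrow. Gentleness follows. A cycle cannot pass through a diagonal from one of its tiles to the other, because the diagonal separates the disc. So every cycle runs round a closed tile.

Conversely, let $\sG$ be such a gentle algebra. We may assume that $\sG\neq\kk$. A forbidden thread which revisits a vertex contains a relation-full cycle, and so equals it. Thus each vertex of $Q$ lies on exactly two distinct forbidden threads. Let $\Gamma$ be the graph with these threads as nodes and the vertices of $Q$ as edges. It is connected since $Q$ is. A cycle in $\Gamma$ would give a closed walk in $Q$ with no repeated arrow, following each of several threads between two distinct vertices. This walk would contain a cycle of $Q$ but no entire closed thread, which is impossible. So $\Gamma$ is a tree.

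For each forbidden thread, take a polygon with edges labelled anticlockwise by the vertices of the thread, and with one further unlabelled edge if the thread is open. Glue the equally labelled edges, respecting orientations. As $\Gamma$ is a tree, the result is a disc with all corners on its boundary. The labelled edges form a connected tiling, whose arrows and relations are those of $\sG$.
\end{proof}

\subsection{The algebras which occur}

The following is \cite[Theorem 3.8]{CP}, for each fixed $m$, with the conventions explained in Remark~\ref{rem:reading}. We say that two threads are \emph{arrow-disjoint} if they have no arrow in common.

\begin{theorem}[Coelho Sim\~oes--Parsons]\label{thm:end}
Let $\sG=\kk Q/I$ be a gentle algebra in which every cycle is oriented and relation-full. There is a connected maximal $m$-rigid object $T$ in some $\sB_m(A_n)$ with $\End(T)\cong\sG$ if and only if the following hold.
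\begin{enumerate}
\item[(i)] No non-trivial permitted thread joins two leaves.
\item[(ii)] Each forbidden path of length $m+1$ which is not part of a closed thread starts or ends at a leaf.
\item[(iii)] All cycles have length $m+3$.
\item[(iv)] If a vertex $x$ of valency two is the middle of a relation, then one permitted thread runs from a leaf to $x$, and another from $x$ to a leaf.
\item[(v)] Let $f$ be a forbidden thread of length $m+1$. If $t(f)$ is a leaf, then a permitted thread arrow-disjoint from $f$ runs from $s(f)$ to a leaf. If $s(f)$ is a leaf, then such a thread runs from a leaf to $t(f)$.
\item[(vi)] There is no permitted thread $p$ with $t(p)=t(f_1)$ and $s(p)=s(f_2)$, where $f_1,f_2$ are open forbidden threads, arrow-disjoint from $p$, of lengths $\ell_1,\ell_2\geq2$ with $\ell_1+\ell_2\geq m+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $\kk$ satisfies the conditions and occurs for $n=2$. So we consider only connected tilings with at least two diagonals. Call such a tiling \emph{standard} if its open boundaries have the following lengths: $m$ for a tile whose only side is a leaf of $Q_\sT$, and for any other open tile with $\ell$ sides, the unique $b\in[m+1,2m+1]$ with $b\equiv\ell-2$.

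\medskip\noindent\emph{Claim 1: the tiling of a connected maximal $m$-rigid object is standard.}
In view of (R3), (M1) and \eqref{C}, we need only show that the short diagonals are the leaves. A short diagonal is alone in one of its fans and first or last in the other, so it is a leaf. Conversely, a leaf has an endpoint of valency one and is the only side of some tile. If it were long, this endpoint would be a bare anchor next to a gap of slack $\equiv-1$, contradicting (M2).

\medskip\noindent\emph{Claim 2: a standard tiling whose closed tiles have $m+3$ sides is a tiling of some $\mcP_{n,m}$, and its short diagonals are its leaves.}
We show that each boundary arc cut off by a chord of the tiling has length $\equiv-1$, by induction on the number of tiles between the chord and the arc. If the tile next to the chord has type $(\ell,b)$, this length is $\equiv b-(\ell-1)\equiv-1$, as required. The whole boundary therefore has length $\equiv-2$. This length is at least $3m$, so it is $(m+1)(n+1)-2$ for some $n\geq2$. All open boundaries have length at least $m$, so a diagonal is short exactly when it cuts off a single open boundary of length $m$. This proves the claim.

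\medskip
Suppose that $\sG\cong\End(T)$ with $T$ as in the statement. Then $\sG\cong A_\sT$, where $\sT$ is as in Claim~2. This isomorphism identifies the quivers and relations, because the Hom-spaces between the summands of $T$ have dimension at most one. On the other hand, if $\sG$ satisfies (iii), then Proposition~\ref{prop:gentle} provides a tiling with algebra $\sG$, and inserting isolated vertices makes it a tiling as in Claim~2.

It therefore suffices to show that a tiling $\sT$ as in Claim~2 is maximal $m$-rigid if and only if $A_\sT$ satisfies (i)--(vi). Conditions (R1), (R3), (M1) and (iii) hold by construction. Since leaves can only occur at the ends of a thread, (R2) is (i) and (M3) is (ii). Assume these. It remains to translate (M2), which we have split into conditions (1) and (3) of Theorem~\ref{thm:class}.

The bare anchors are the vertices whose fans contain no leaf. Let $f$ be the thread of an open tile. Of the fans at the two ends of its open boundary, one starts at $s(f)$ and the other ends at $t(f)$. If $f$ is non-trivial, they are the only permitted threads through $s(f)$, respectively $t(f)$, which are arrow-disjoint from $f$. Moreover, if $s(f)$ or $t(f)$ is then a leaf, the corresponding fan consists of that leaf alone.

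Condition (1) requires both of these fans to contain a leaf whenever the open boundary has length $2m+1$. This length occurs when $f$ is a trivial thread at a vertex which is not a leaf, and when $f$ has length $m+1$. In the first case the requirement is (iv). In the second, one end of $f$ is a leaf by (ii), and the requirement is (v).

Assume (1), and let $\ell_1,\ell_2$ be the lengths of the threads of the two open tiles adjoining a non-isolated vertex along the boundary. If the vertex is not a bare anchor, one of these tiles lies beneath a short diagonal, so some $\ell_i$ is $0$. If it is a bare anchor, then (1) excludes $\ell_i=0$ and $\ell_i=m+1$, and (ii) excludes $\ell_i\geq m+2$. The two slacks are then $\ell_1-1$ and $\ell_2-1$. They are positive with sum at least $m$ exactly when $\ell_1,\ell_2\geq2$ and $\ell_1+\ell_2\geq m+2$. Hence (3) is (vi).
\end{proof}

\begin{remark}\label{rem:reading}
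The words `non-trivial' in (i) and `arrow-disjoint' in (v) and (vi) do not appear in the statement in \cite{CP}, although they describe the threads used in its proof. They are needed. For (i), this is because every leaf is a trivial permitted thread. For the others, take $m=1$.

The tiling $\{0,1\}$, $\{0,5\}$, $\{4,5\}$, $\{0,9\}$, $\{8,9\}$ of $\mcP_{6,1}$ is maximal rigid by Lemma~\ref{lem:conn} and Proposition~\ref{prop:max}. Number its diagonals $1,\dots,5$ in this order. The permitted thread $2\to3$ and the forbidden threads $1\to2\to3$ and $2\to4\to5$ would violate (vi) if common arrows were allowed.

Next, take the quiver with arrows $1\to2\to3$, $2\to4$ and $1\to5\leftarrow6$, bound by the path $1\to2\to3$. It fails (v), so it does not occur for $m=1$. If common arrows were allowed it would satisfy all six conditions, by means of the permitted thread $1\to2\to4$.
\end{remark}

\begin{thebibliography}{99}

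\bibitem{AG} D.~Avella-Alaminos and C.~Geiss, \emph{Combinatorial derived invariants for gentle algebras}, J. Pure Appl. Algebra \textbf{212} (2008), 228--243.

\bibitem{BCS} K.~Baur and R.~Coelho Sim\~oes, \emph{A geometric model for the module category of a gentle algebra}, \texttt{arXiv:1803.05802}.

\bibitem{BM} K.~Baur and B.~R.~Marsh, \emph{A geometric description of $m$-cluster categories}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5789--5803.

\bibitem{BMRRT} A.~B.~Buan, B.~R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

\bibitem{CCS} P.~Caldero, F.~Chapoton and R.~Schiffler, \emph{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1347--1364.

\bibitem{CS11} R.~Coelho Sim\~oes, \emph{Maximal rigid objects as noncrossing bipartite graphs}, \texttt{arXiv:1111.2306}.

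\bibitem{CS13} R.~Coelho Sim\~oes, \emph{Hom-configurations in triangulated categories generated by spherical objects}, \texttt{arXiv:1312.4769}.

\bibitem{CP} R.~Coelho Sim\~oes and M.~J.~Parsons, \emph{Endomorphism algebras for a class of negative Calabi-Yau categories}, \texttt{arXiv:1602.02318}. Numbering and wording refer to the arXiv version.

\bibitem{DRS} L.~David-Roesler and R.~Schiffler, \emph{Algebras from surfaces without punctures}, \texttt{arXiv:1103.4357}.

\bibitem{Happel} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{OPS} S.~Opper, P.-G.~Plamondon and S.~Schroll, \emph{A geometric model for the derived category of gentle algebras}, \texttt{arXiv:1801.09659}.

\end{thebibliography}

\end{document}
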